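\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\del}{\delta}
\newcommand{\sig}{\sigma}
\newcommand{\gam}{\gamma}
\newcommand{\pl}{\partial}
\newcommand{\iy}{\infty}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Hydrodynamics of competing Brownian particles]{On the hydrodynamic limits of competing Brownian particles with arbitrary rank-dependent coefficients}
\author{Claude}
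\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider Brownian particles on the line, each of mass $1/n$, where the particle of rank $k$ has drift $ng^n_k$ and volatility $\sig^n_k$. Hydrodynamic limits are known when the coefficients vary slowly with $k$, and for the Atlas model. In this paper the coefficients may vary arbitrarily from rank to rank, provided that the partial sums of the $g^n_k$ are bounded and the volatilities are bounded away from $0$ and $\iy$. The stationary laws are then, in general, neither reversible nor explicit. It is shown that the system has an equation of state, and that every hydrodynamic limit is the unique solution of a nonlinear free boundary problem. This problem is determined by the local statistics of the coefficients and the lower envelope of the partial sums. Periodic and ergodic coefficients give a Stefan problem with a convex pressure law. When the partial sums at low ranks are bounded away from zero from above zero, the leftmost particle converges to a continuous free boundary, with no lower bound required on the initial density.
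\end{abstract}

\maketitle

\section{Introduction}

\subsection{Competing Brownian particles and the Atlas model}

Competing Brownian particles are diffusions on the line whose drift and volatility are determined by their current rank \cite{BFK}. For $n\in\N$, consider such a system with $N_n$ particles, where either $N_n=n$ for all $n$ (the \emph{finite case}) or $N_n=\iy$ (the \emph{infinite case}). The $k$th particle from the left has drift $ng^n_k$ and volatility $\sig^n_k$. The ranked positions $Y^n_1\le Y^n_2\le\cdots$ satisfy
\begin{equation}\label{sde}
dY^n_k=ng^n_k\,dt+\sig^n_k\,dB_k+\tfrac12(dL^n_{k-1}-dL^n_k),
\end{equation}
see \cite[Lemma 1]{IPBKF}. Here the $B_k$ are independent standard Brownian motions. The process $L^n_k$ is continuous and nondecreasing, starts at $0$, and grows only when $Y^n_k=Y^n_{k+1}$. We set $L^n_0=0$, and $L^n_n=0$ in the finite case. The infinite system is defined as the limit of the systems formed by its first $N$ particles. This is the approximative version of \cite{Sar}, and it is constructed in Lemma \ref{lem:inf}.

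Put $\Gamma^n_k=g^n_1+\dots+g^n_k$ and $\Gamma^n_0=0$. Throughout, for some constants $G$, $\underline\sig$, $\bar\sig$,
\begin{equation}\label{bounds}
|\Gamma^n_k|\le G,\qquad 0<\underline\sig\le\sig^n_k\le\bar\sig .
\end{equation}
We are interested in the limit, as $n\to\iy$, of $\mu^n_t=n^{-1}\sum_k\del_{Y^n_k(t)}$.

Two regimes of \eqref{sde} have been understood. In the mean-field regime, $ng^n_k$ and $\sig^n_k$ are continuous functions of $k/n$, and the limit solves a porous medium equation with convection \cite{Shk,JR,DSVZ}. The other regime is the Atlas model, where $g_1=1$, $g_k=0$ for $k\ge2$, and $\sig_k=1$. (In this case the approximative version has the law of the ranked weak solution, by \cite[Theorems 3.1 and 3.3]{Sar}.) For Poisson initial data, Cabezas, Dembo, Sarantsev and Sidoravicius \cite{CDSS} showed that the limit solves a Stefan problem; see \cite{TT} for a model with absorption. Atar and Budhiraja \cite{AB} allowed general initial measures, by means of a free boundary problem involving measures. They obtained a continuous free boundary under a lower bound on the initial density, and convergence of the leftmost particle under a further domination condition on the initial gaps. Jettkant \cite{Jet} treated the finite Atlas model, and proved continuity of the boundary for initial densities of bounded variation that do not vanish at the edge.

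In both regimes, $\Gamma^n_k$ and $\sig^n_k$ are nearly constant over many consecutive ranks, and It\^o's formula gives a closed equation in the bulk. This fails when the coefficients change from one rank to the next. The limit then depends on the mean size of the gaps in local equilibrium. The stationary gaps are independent exponentials under the skew-symmetry condition, which says that $\sig_k^2$ is affine in $k$ \cite{PP,IPBKF}. Without this condition no general formula is available, and the gap process is in general not reversible. To our knowledge, no hydrodynamic limit has been obtained in this situation, even for periodic coefficients.

The goal of this paper is to determine all the hydrodynamic limits of \eqref{sde} under \eqref{bounds}. The two known regimes appear as special cases of one free boundary problem.

Our approach uses the partial sums of the ranked positions. They solve a Skorokhod problem whose constraint is convexity in $k$, and whose solution is monotone and concave in the data. Concavity yields a polynomial bound on the relaxation time of a finite block of particles, with no knowledge of its stationary law. We deduce that the stationary mean profile of a block is concentrated and depends locally on the coefficients. Stationary blocks can then be used as barriers.

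Several ingredients come from earlier work. Monotonicity and convexity of the reflection map, and the monotone construction of stationary solutions, are classical in queueing theory \cite{HR,CM,KW}. Barriers for integrated profiles are used for free boundary problems in \cite{CDGP,Ata,AB}. Replacing a test function by a stationary microscopic solution is the perturbed test function method of homogenization \cite{Ev,CSW}. Hydrodynamic limits of monotone systems without explicit invariant measures were obtained under Euler scaling in \cite{Sep,BGRS}, and quantitative homogenization was applied to reversible interface dynamics in \cite{AD}.

\subsection{Notation}

Let $I=(0,1)$ in the finite case and $I=(0,\iy)$ in the infinite case, with closure $\bar I$ in $\R$. Define
\[
s^n(t,k/n)=\frac1n\sum_{j\le k}Y^n_j(t),
\]
and interpolate linearly in $q\in\bar I$. Then $s^n(t,\cdot)$ is convex, and $\mu^n_t$ is the image of Lebesgue measure on $I$ under $\pl_qs^n(t,\cdot)$.

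Measures are said to converge if the integrals of bounded continuous functions converge. In the infinite case, only functions that vanish near $+\iy$ are used. This is the topology of \cite{CDSS,AB}.

Let $\Omega=([-G,G]\times[\underline\sig,\bar\sig])^{\Z}$, with elements $\omega=(\Gamma_k,\sig_k)_{k\in\Z}$ and shift $\theta$. For a shift-invariant probability measure $\nu$ on $\Omega$, let $\gam_\nu$ be the essential infimum of $\Gamma_0$ under $\nu$. The parabolic boundary of $[t_1,t_2]\times[a,b]$ consists of its points with $t=t_1$ or $q\in\{a,b\}$.

\subsection{The equation of state and the free boundary problem}

Let $\la_k>0$ and $\sig_k>0$ be given. Consider $2m$ competing Brownian particles with ranks $-m<k\le m$, volatilities $\sig_k$ and drifts $\la_k-\la_{k-1}$, where $\la_{-m}$ and $\la_m$ are replaced by $0$. The gaps $Z_k$ between ranks $k$ and $k+1$ have a unique stationary law. Under this law, set
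\[
A_m(\la,\sig)=\frac1{m^2}\sum_{|k|<m}(m-|k|)\,\E Z_k .
\]
The weights add up to one. When $\la_k=r+\Gamma_k$, we think of $A_m$ as the mean spacing of a block held at pressure $r$.

\begin{theorem}\label{th0}
Let $\nu$ be shift-invariant and let $r>-\gam_\nu$.

\noindent(a) The limit
\[
\ell(\nu,r)=\lim_{m=2^j\to\iy}\int A_m(r+\Gamma,\sig)\,d\nu
\]
exists, and is approached with an error at most $Cm^{-1/4}$. The constant depends only on $G$, $\bar\sig$, $r$ and a positive lower bound on $r+\gam_\nu$.

\noindent(b) The function $r\mapsto1/\ell(\nu,r)$ is concave, with slope at least $2/\bar\sig^2$, and
\[
\int\frac{\underline\sig^2}{2(r+\Gamma_0)}\,d\nu\le\ell(\nu,r)\le\int\frac{\bar\sig^2}{2(r+\Gamma_0)}\,d\nu .
\]

\noindent(c) If either $\sig_0$ or $\Gamma_0$ is $\nu$-a.s.\ constant, then $\ell(\nu,r)=\int\frac{\sig_0^2}{2(r+\Gamma_0)}\,d\nu$.
\end{theorem}

The limit problem has two coefficients. The first is a bounded lower semicontinuous function $\gam$ on $\bar I$. The second is $\ell(q,r)=\ell(\nu_q,r)$, $r>-\gam(q)$, where $(\nu_q)$ is a measurable family of shift-invariant laws with $\gam_{\nu_q}\ge\gam(q)$ for a.e.\ $q$. In terms of the pressure $p=-\pl_ts$, the problem is
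\begin{equation}\label{FBP}\tag{FBP}
p\ge-\gam,\qquad
\begin{cases}
\pl_{qq}s=\ell(q,p)&\text{where }p>-\gam(q),\\
\pl_{qq}s\ge\ell(q,p+)&\text{where }p=-\gam(q).
\end{cases}
\end{equation}
Informally, $p+\Gamma^n_k$ is the collision rate at rank $k$, and it cannot be negative. Where all these rates are positive, the gaps are in local equilibrium. Where one of them vanishes, the system may tear.

Since $\ell$ is only measurable in $q$, we define solutions in the viscosity manner, by comparison with the states of constant pressure $\psi(q)-rt$, where $\psi''=\ell(\cdot,r)$.

\begin{definition}[Solution to \eqref{FBP}]\label{def}
Let $s_0\in C(\bar I)$ be convex, with $s_0(0)=0$. A function $s\in C(\R_+\times\bar I)$, convex in $q$, is a solution with initial data $s_0$ if the following hold.

\noindent(i) $s(0,\cdot)=s_0$, and $s(t,e)=s_0(e)+\gam(e)t$ at each finite endpoint $e$ of $I$. In the infinite case, $\liminf_{q\to\iy}(s_0(q)-s(T,q))/q\le0$ for every $T$.

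\noindent(ii) For every $q\in I$, the function $t\mapsto s(t,q)-\gam(q)t$ is nonincreasing.

\noindent(iii) Let $R=[t_1,t_2]\times[a,b]\subset\R_+\times I$, let $r>-\min_{[a,b]}\gam$, and let $\psi''=\ell(\cdot,r)$ on $[a,b]$ in the sense of distributions. Then $s-\psi+rt$ attains its maximum and its minimum over $R$ on the parabolic boundary.
\end{definition}

\subsection{Main results}

Extend $\omega^n=(\Gamma^n_k,\sig^n_k)_k$ in any way to an element of $\Omega$.

\begin{assumption}\label{ass1}
(a) There are probability measures $\nu_q$ on $\Omega$ such that, for $f\in C_c(I\times\Omega)$,
\[
\frac1n\sum_kf(k/n,\theta^k\omega^n)\to\int_I\int_\Omega f(q,\omega)\,\nu_q(d\omega)\,dq .
\]
(b) There is a function $\gam$ on $\bar I$ such that, for each $q\in\bar I$, one has $\liminf_n\Gamma^n_{k_n}\ge\gam(q)$ whenever $0\le k_n\le N_n$ and $k_n/n\to q$, and $\Gamma^n_{k_n}\to\gam(q)$ for some such sequence.
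\end{assumption}

\emph{Every array satisfying \eqref{bounds} has a subsequence along which this assumption holds.} For (a), this is because $\Omega$ is compact. Part (b) is De Giorgi's $\Gamma$-convergence, which is sequentially compact and has lower semicontinuous limits \cite{DM}.

By (a), $\nu_q$ is shift-invariant for a.e.\ $q$. By (b), every point $(q,\omega)$ with $\Gamma_0<\gam(q)$ has a neighborhood that carries no mass in the limit. Hence $\gam_{\nu_q}\ge\gam(q)$ a.e., and the coefficients of \eqref{FBP} are well defined.

\begin{assumption}\label{ass2}
The initial positions are deterministic, and $s^n(0,\cdot)\to s_0$ uniformly on compact subsets of $\bar I$. In the infinite case, $\sup_n\int e^{-\eps x_+}\mu^n_0(dx)<\iy$ for every $\eps>0$.
\end{assumption}

In the finite case, this is convergence of $\mu^n_0$ in the Wasserstein-$1$ distance. Atoms and gaps in the support of the limit are allowed.

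\begin{theorem}\label{th1}
Let Assumptions \ref{ass1} and \ref{ass2} hold.

\noindent(a) Problem \eqref{FBP} has a unique solution $s$ with initial data $s_0$.

\noindent(b) $s^n\to s$ locally uniformly on $\R_+\times I$, in probability. If $\mu_t$ is the image of Lebesgue measure on $I$ under $\pl_qs(t,\cdot)$, then $\mu^n_t\to\mu_t$ locally uniformly in $t\ge0$, in probability.
\end{theorem}

The theorem applies equally along subsequences, and so it describes all possible limits. The next result concerns the edge of the system. Let $b_t=\inf\operatorname{supp}\mu_t$.

\begin{theorem}\label{th2}
Suppose in addition that, for some $\del>0$, $\Gamma^n_k\ge\del$ whenever $1\le k\le\del n$. Then $b$ is finite and continuous on $(0,\iy)$, and $Y^n_1\to b$ locally uniformly on $(0,\iy)$, in probability. If $Y^n_1(0)\to b_0>-\iy$, both statements hold on $[0,\iy)$.
\end{theorem}

Finally, let the coefficients be independent of $n$, so that \eqref{sde} is the diffusive rescaling of a single infinite model. Assume that
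\begin{equation}\label{generic}
\frac1n\sum_{k=1}^n\del_{\theta^k\omega}\to\nu,\qquad\liminf_{k\to\iy}\Gamma_k=\gam_\nu .
\end{equation}
This holds if $(\Gamma_k,\sig_k)_{k\ge1}$ is periodic, or is a typical realization of a stationary ergodic sequence. It continues to hold, with a new $\nu$, if finitely many $g_k$ and $\sig_k$ are changed. Define
\[
\kappa=\gam_\nu-\inf_{k\ge0}\Gamma_k\ge0,\qquad
\Pi(u)=\inf\{r>0:\ u\,\ell(\nu,r-\gam_\nu)\le1\},\quad u\in\R .
\]
By Theorem \ref{th0}, $\Pi$ is convex and nondecreasing, with Lipschitz constant at most $\bar\sig^2/2$.

\begin{theorem}\label{th3}
In the infinite case, let \eqref{generic} and Assumption \ref{ass2} hold. Then Theorem \ref{th1} applies, and $U(t,x)=\int(x-y)_+\mu_t(dy)$ is a continuous viscosity solution of
\begin{equation}\label{OBS}\tag{OBS}
\min\{\pl_tU-\Pi(\pl_{xx}U)+\kappa,\ U\}=0\qquad\text{on }(0,\iy)\times\R .
\end{equation}
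It is the only one that has initial value $U(0,\cdot)$ and is $O(e^{|x|})$ locally uniformly in $t\ge0$.
\end{theorem}

When $\kappa>0$, \eqref{OBS} is the twice integrated form of the following Stefan problem for the density $u=\pl_{xx}U$:
\[
\pl_tu=\pl_{xx}\Pi(u)\ \text{ for }x>b_t,\qquad
\Pi(u)=\kappa\ \text{ and }\ u\,\dot b_t=-\pl_x\Pi(u)\ \text{ at }x=b_t+ .
\]

\begin{example}[Atlas model]
Here $\Pi(u)=u_+/2$ and $\kappa=1$, which gives the Stefan problem of \cite{CDSS,AB}. Theorem \ref{th2} gives continuity of the free boundary and convergence of the leftmost particle without the density bound and the gap domination of \cite[Theorem 1.9]{AB}. With ergodic volatilities in place of $\sig_k=1$, Theorem \ref{th0}(c) gives $\Pi(u)=\frac12u_+\int\sig_0^2\,d\nu$.
\end{example}

\begin{example}[Mean-field regime]
Let $N_n=n$, $ng^n_k=\beta(k/n)$ and $\sig^n_k=\sig(k/n)$, with $\beta$ and $\sig$ continuous on $[0,1]$. Then $\gam(q)=\int_0^q\beta$, and \eqref{FBP} reads $\pl_ts=\gam(q)-\sig(q)^2/(2\pl_{qq}s)$. This is the equation of \cite{Shk,JR}, written in quantile variables.
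\end{example}

\begin{example}[A phase transition]
Let $\sig_k=1$, and let $(\Gamma_k)_{k\ge1}$ be i.i.d. Then $\Pi$ vanishes exactly on $(-\iy,u_c]$, where $u_c=2/\int(\Gamma_0-\gam_\nu)^{-1}d\nu$. If the integral is finite, there is no diffusion at densities below $u_c>0$. This is analogous to condensation in disordered zero-range processes \cite{BFL}.
\end{example}

\begin{example}[A single weak bond]
In the infinite Atlas model, change $\Gamma^n_n$ from $1$ to $0$. This leaves $\nu_q$ unchanged, but makes $\gam(1)=0$. For every $c\ge0$, the function $q^2/4+c(q-1)_+$ is then a time-independent solution. Thus the drifts at two ranks can sustain a macroscopic vacuum of any width.
\end{example}

\subsection{About the assumptions}

Random initial conditions independent of $(B_k)$ are also covered, provided that the convergence in Assumption \ref{ass2} holds in probability and the integrals there are tight for each $\eps$. To see this, use Skorokhod's representation along subsequences and condition on the initial state. This includes \cite[Assumption 1.4]{AB}. We do not treat initial densities of exponential growth. We also do not prove smoothness of $s$, and we know no closed formula for $\ell$ when both $\Gamma_k$ and $\sig_k$ oscillate.

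\subsection{Organization of the paper}

Section \ref{sec2} collects the comparison properties of the partial sums. Section \ref{sec3} studies stationary blocks and proves Theorem \ref{th0}. Tightness is established in Section \ref{sec4}, limit points are identified in Section \ref{sec5}, and uniqueness for \eqref{FBP} is shown in Section \ref{sec6}. Section \ref{sec7} contains the proofs of Theorems \ref{th1}--\ref{th3}.

\section{Comparison for the partial sums}\label{sec2}

We pass to microscopic units by setting $S_k(t)=n^2s^n(t/n^2,k/n)$, and we suppress $n$ in the coefficients. Sum \eqref{sde} over the ranks and rescale the Brownian motions, keeping their names. This gives
\begin{equation}\label{micro}
S_k(t)=S_k(0)+\Gamma_kt+M_k(t)-K_k(t),\qquad M_k=\sum_{j\le k}\sig_jB_j .
\end{equation}
The $k$th gap is $\Delta S_k=S_{k+1}-2S_k+S_{k-1}\ge0$. The process $K_k$ is nondecreasing and grows only when $\Delta S_k=0$.

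Let $J=\{a,\dots,b\}$ and $J^\circ=J\setminus\{a,b\}$. For $x\in\R^J$, let $\|x\|=\max_k|x_k|$, and let $\ch_Jx$ be the affine function of $k$ that agrees with $x$ at $a$ and $b$.

Let $\xi=(\xi_k)_{k\in J^\circ}$ be a continuous path, called the \emph{input}. A continuous path $S$ in $\R^J$ is a \emph{subsolution} if, for each $k\in J^\circ$, $\Delta S_k\ge0$ and $\xi_k-S_k$ is nondecreasing. It is a \emph{solution} if, in addition, $\xi_k-S_k$ grows only when $\Delta S_k=0$. Adding to both $S$ and $\xi$ a continuous path that is affine in $k$ preserves these notions.

For a solution, $\Delta S$ solves a Skorokhod problem in the orthant with reflection matrix $-\frac12\Delta$. By \cite{HR}, there is therefore exactly one solution with a given convex initial value and given continuous boundary values $S_a$, $S_b$. The process \eqref{micro} is a solution on every $J$, with input $\Gamma_kt+M_k(t)$.

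\begin{lemma}\label{lem:comp}
Let $S$ be a solution and $S'$ a subsolution for the same input. If $S'\le S$ on the parabolic boundary of $[0,T]\times J$, then $S'\le S$ on $[0,T]\times J$.
\end{lemma}

\begin{proof}
For $\eps>0$ let $D_k(t)=S'_k(t)-S_k(t)-\eps t-\eps-\eps(k-a)(b-k)$. Then $D<0$ on the parabolic boundary. Suppose that $D$ first vanishes at $(t,k)$. Then $t>0$, $k\in J^\circ$, and
\[
0\ge\Delta D_k(t)=\Delta S'_k(t)-\Delta S_k(t)+2\eps .
\]
Hence $\Delta S_k(t)>0$, and $\xi_k-S_k$ is constant near $t$. So $D_k$ is strictly decreasing near $t$, which contradicts the choice of $t$. Now let $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:prop}
(a) The difference of two solutions with the same input attains its maximum and its minimum over $[t_1,t_2]\times J$ on the parabolic boundary.

\noindent(b) The solution is a concave function of the initial value, the boundary values and the input, jointly. It does not decrease when nondecreasing functions are added to the input.

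\noindent(c) If $S$ and $S'$ have the same initial and boundary values, and the difference of their inputs is an absolutely continuous path $h$, then $\|S(t)-S'(t)\|\le\int_0^t\|\dot h\|$.

\noindent(d) Suppose that the initial value is deterministic, and that the input and the boundary values are fixed affine functions of the paths $\sig_jB_j$. If $F$ is a convex nonincreasing functional of paths, then $\E F(S)$ is nondecreasing in each $\sig_j$.
\end{lemma}

\begin{proof}
For (a), add constants and use Lemma \ref{lem:comp}. For (b), a convex combination of solutions is a subsolution for the combined input. Also, a subsolution remains one when nondecreasing functions are added to the input. For (c), $S'-\int_0^\cdot\|\dot h\|$ is a subsolution for the input of $S$, and the roles can be exchanged. For (d), part (b) shows that $F(S)$ is convex in $(\sig_jB_j)$. Increasing $\sig_j$ amounts to adding an independent centered path, so Jensen's inequality applies.
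\end{proof}

\section{Stationary blocks}\label{sec3}

In this section $N=b-a\ge2$ and $\del\le\la_k\le1/\del$ for $k\in J^\circ$. Constants $C$ depend only on $\del$ and $\bar\sig$. The Brownian motions are taken to be two-sided, and $\tilde M=M-\ch_JM$.

Let $x$ be convex with $x_a=x_b=0$, so that $x\le0$. Denote by $\Phi_{t',t}(x;\la)$ the solution with input $\la_kt+\tilde M_k(t)$ and zero boundary values that starts from $x$ at time $t'$. Its increments in $k$ are the positions, relative to their center of mass, of $N$ competing particles. These particles have drifts $\la_k-\la_{k-1}$, where $\la_a=\la_b=0$. In terms of their gaps $Z_j=\Delta\Phi_j$,
\begin{equation}\label{green}
-\Phi_k=\sum_{j\in J^\circ}\frac{(k\wedge j-a)(b-k\vee j)}N\,Z_j .
\end{equation}

We use one explicit fact \cite[Theorem 8]{PP}. If all volatilities equal $\sig$, the law under which the $Z_j$ are independent exponentials with means $\sig^2/(2\la_j)$ is stationary.

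A solution started from $0$ lies above one started from this law. Therefore Lemma \ref{lem:prop}(d), with all volatilities raised to $\bar\sig$, gives
\begin{equation}\label{moment}
\E\|\Phi_{t',t}(0;\la)\|^2\le CN^4,\qquad
0\le-\E\Phi_{t',t}(0;\la)_k\le\frac{\bar\sig^2(k-a)(b-k)}{4\min_{J^\circ}\la}.
\end{equation}
By Lemma \ref{lem:comp}, $\Phi_{t',t}(0;\la)$ decreases as $t'\downarrow-\iy$. The limit $\Sigma^J(t)$ is stationary and satisfies \eqref{moment}. It is a solution, because $\Phi$ is $1$-Lipschitz in $x$ by Lemma \ref{lem:prop}(a). Write $f^J=\E\Sigma^J(0)$.

The next lemma is the main estimate. It implies in particular that the stationary law is unique.

\begin{lemma}\label{lem:forget}
For any random initial value $x$ and any $T>0$,
\[
\E\|\Phi_{0,T}(x;\la)-\Phi_{0,T}(0;\la)\|\le C\,\frac{\E\|x\|^2+N^4}T .
\]
\end{lemma}

\begin{proof}
We argue pathwise and write $\Phi=\Phi_{0,T}$. Let $\eps=\|x\|/T$. On $[0,T]$, the path $\Phi_{0,t}(0;\la)-\|x\|+\eps t$ is a subsolution for the drift $\la+\eps$. It starts below $x$ and has nonpositive boundary values. Hence
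\[
\Phi(x;\la)\le\Phi(0;\la)\le\Phi(x;\la+\eps).
\]
By concavity in the drift, and since $\Phi\le0$,
\begin{align*}
\Phi(x;\la+\eps)-\Phi(x;\la)&\le\frac{2\eps}\del\big[\Phi(x;\la)-\Phi(x;\la-\tfrac\del2)\big]\\
&\le\frac{2\|x\|}{\del T}\big(\|x\|+\|\Phi(0;\la-\tfrac\del2)\|\big).
\end{align*}
Take expectations and use \eqref{moment}.
\end{proof}

\begin{lemma}\label{lem:conc}
With $T=N^{7/3}$, one has $\E\sup_{0\le t\le T}\|\Sigma^J(t)-f^J\|\le CN^{7/4}$.
\end{lemma}

\begin{proof}
Let $\hat\Sigma(t)=\Phi_{-T,t}(0;\la)$. By Lemma \ref{lem:prop}(a), $\|\hat\Sigma(t)-\Sigma^J(t)\|$ is nonincreasing in $t$. By Lemma \ref{lem:forget}, its mean at $t=0$ is at most $CN^4/T=CN^{5/3}$. Consequently $\|\E\hat\Sigma(t)-f^J\|\le CN^{5/3}$ for all $t\ge0$.

Shift $(B_j)$ on $[-T,T+1]$ by a Cameron--Martin path $h$. The derivative of each input changes by at most $\bar\sig\sqrt N|\dot h|$, where $|\cdot|$ is the Euclidean norm. By Lemma \ref{lem:prop}(c) and the Cauchy--Schwarz inequality, $\hat\Sigma_k(t)$ is Lipschitz in Cameron--Martin directions, with constant $\bar\sig\sqrt{N(2T+1)}\le CN^{5/3}$, for $t\le T+1$. By Gaussian concentration \cite{Led}, $\hat\Sigma_k(t)-\E\hat\Sigma_k(t)$ is sub-Gaussian on this scale. Taking the maximum over $k$ and over integers $i\in[0,T+1]$, we obtain
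\[
\E\max_i\|\Sigma^J(i)-f^J\|\le CN^{5/3}\sqrt{\log N}\le CN^{7/4}.
\]

The path $\Sigma^J_k(t)-\la_kt-\tilde M_k(t)$ is nonincreasing. So for $t\in[i,i+1]$,
\begin{equation}\label{interp}
\Sigma^J_k(i+1)-\la_k-\zeta\le\Sigma^J_k(t)\le\Sigma^J_k(i)+\la_k+\zeta ,
\end{equation}
where $\zeta$ is the oscillation of $\tilde M_k$ on $[i,i+1]$. The maximum of these oscillations has mean at most $C\sqrt{N\log N}$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:local}
If $J'\subset J$ is a subinterval, then $|f^J-\ch_{J'}f^J-f^{J'}|\le CN^{7/4}$ on $J'$.
\end{lemma}

\begin{proof}
Let $T=N^{7/3}$. On $J'$, put $x=\Sigma^J(0)-\ch_{J'}\Sigma^J(0)$, so that $\|x\|\le\|\Sigma^J(0)\|$. Let $\Phi'$ be the flow of the block $J'$. Its noise is $\tilde M-\ch_{J'}\tilde M$. Therefore
\[
\Phi'_{0,t}(x;\la)+\ch_{J'}\big(\Sigma^J(0)+\tilde M(t)\big)
\]
is a solution on $J'$ with the same input and initial value as $\Sigma^J$. At an endpoint $k$ of $J'$, the two solutions differ by $\Sigma^J_k(t)-\Sigma^J_k(0)-\tilde M_k(t)$. By Lemma \ref{lem:conc}, the supremum over $t\le T$ of the absolute value of this difference has mean at most $CN^{7/4}$. Apply Lemma \ref{lem:prop}(a) and take expectations at time $T$. This gives
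\[
|f^J-\ch_{J'}f^J-\E\Phi'_{0,T}(x;\la)|\le CN^{7/4}.
\]
Finally, Lemma \ref{lem:forget}, applied to both $x$ and $\Sigma^{J'}(0)$, gives $\|\E\Phi'_{0,T}(x;\la)-f^{J'}\|\le CN^{5/3}$.
\end{proof}

Write $D_mf(k)=m^{-2}(f_{k+m}-2f_k+f_{k-m})$, and let $A_m(k)$ denote $A_m$ evaluated at the coefficients shifted by $k$. Then $A_m(k)=D_mf^{\{k-m,\dots,k+m\}}(k)\le C$. By Lemma \ref{lem:local},
\begin{equation}\label{local}
|D_mf^J(k)-A_m(k)|\le CN^{7/4}m^{-2}\qquad\text{whenever }k\pm m\in J .
\end{equation}
Every sequence $f$ satisfies $4D_{2m}f(k)=D_mf(k-m)+2D_mf(k)+D_mf(k+m)$. Taking $J=\{k-2m,\dots,k+2m\}$ in \eqref{local}, we obtain
\begin{equation}\label{dyadic}
\big|A_{2m}(k)-\tfrac14\big[A_m(k-m)+2A_m(k)+A_m(k+m)\big]\big|\le Cm^{-1/4}.
\end{equation}
This holds for all coefficients within the stated bounds.

\begin{proof}[Proof of Theorem \ref{th0}(a,b)]
We have $A_m=-2m^{-2}f^J_0$ for $J=\{-m,\dots,m\}$. By Lemma \ref{lem:prop}(b,d), $A_m(\la,\sig)$ is convex and nonincreasing in $\la$, and nondecreasing in $\sig$. Brownian scaling gives $A_m(c\la,c'\sig)=(c')^2c^{-1}A_m(\la,\sig)$. Monotonicity and scaling together show that $A_m$ is continuous.

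Integrate \eqref{dyadic} against $\nu$, use shift invariance, and sum over dyadic $m$. This proves (a). The bounds in (b) follow from monotonicity in $\sig$ and the product law.

The map $\la(\cdot)\mapsto\int A_m(\la(\omega),\sig)\,d\nu$ is positive, convex, and homogeneous of degree $-1$. Its reciprocal is positive, quasiconcave and homogeneous of degree $1$, and is therefore concave. Hence $1/\ell(\nu,\cdot)$ is concave. It is bounded below by $2(r+\gam_\nu)/\bar\sig^2$ for all large $r$, so its slope is everywhere at least $2/\bar\sig^2$.
\end{proof}

\begin{proposition}\label{prop:profile}
Let Assumption \ref{ass1} hold. Let $[a,b]\subset\bar I$ with $a<b$, and let $r>-\min_{[a,b]}\gam$. Consider the block $J_n=\Z\cap[na,nb]$ with $\la_k=r+\Gamma^n_k$, and set $\psi^n(k/n)=n^{-2}f^{J_n}_k$. Then $\psi^n$ converges uniformly to the function $\psi$ defined by $\psi''=\ell(\cdot,r)$ and $\psi(a)=\psi(b)=0$.
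\end{proposition}

\begin{proof}
By Assumption \ref{ass1}(b) and compactness, there is $\del>0$ such that $\del\le\la_k\le1/\del$ on $J_n$ for large $n$. By \eqref{moment} and convexity, the $\psi^n$ are uniformly Lipschitz. They vanish at the endpoints. It therefore suffices to show that $\int\psi^n\varphi''\to\int\ell(q,r)\varphi(q)\,dq$ for $\varphi\in C_c^\iy(a,b)$.

Let $\eta>0$ be less than a quarter of the distance from the support of $\varphi$ to $\{a,b\}$. For dyadic $m\le\eta n$, put $F_m=n^{-1}\sum_k\varphi(k/n)A_m(k)$. Below, constants may depend on $\varphi$, $a$ and $b$, but not on $\eta$. By \eqref{dyadic} and a shift of the summation index,
\[
|F_{2m}-F_m|\le C(m^{-1/4}+m/n).
\]
Fix a dyadic $m_0$, and let $m_1$ be the dyadic number in $(\eta n/2,\eta n]$. Summing the last estimate gives $|F_{m_1}-F_{m_0}|\le C(m_0^{-1/4}+\eta)$.

By \eqref{local} and summation by parts, $F_{m_1}=\int\psi^n\varphi''+O(\eta)+o(1)$. By Assumption \ref{ass1}(a), the continuity of $A_{m_0}$, and Theorem \ref{th0}(a),
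\[
\lim_nF_{m_0}=\int\varphi(q)\int A_{m_0}(r+\Gamma,\sig)\,d\nu_q\,dq=\int\varphi(q)\ell(q,r)\,dq+O(m_0^{-1/4}).
\]
Let $n\to\iy$, and then $m_0\to\iy$ and $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th0}(c)]
If $\sig_0$ is constant, use (b) with $\underline\sig=\bar\sig$. Suppose that $\Gamma_0$ is constant, and put $\la=r+\Gamma_0$ and $\ell=\ell(\nu,r)$. By bounded convergence and the ergodic decomposition, we may assume that $\nu$ is ergodic.

Take a typical $\omega$, let $J_n=\{n,\dots,2n\}$, and set $V_k=n^{-1}(\Sigma^{J_n}_k-\Sigma^{J_n}_{k-1})$. By Proposition \ref{prop:profile}, Lemma \ref{lem:conc} and convexity, $V_{n+\lceil nq\rceil}\to(q-\frac12)\ell$ in probability, for $0<q<1$.

Let $\chi\ge0$ be continuous and not identically zero, with compact support in $(-\ell/2,\ell/2)$, and let $F''=\chi$. Apply It\^o's formula to the stationary process $n\sum_kF(V_k)$. The collision terms cancel, since $V_k=V_{k+1}$ when $K_k$ grows. Taking expectations,
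\[
\la\,\E[F'(V_{2n})-F'(V_{n+1})]=\frac1{2n}\sum_k\big(\sig_k^2+O(1/n)\big)\,\E\chi(V_k).
\]
The left side tends to $\la\int\chi$. The right side tends to $(2\ell)^{-1}\int\sig_0^2\,d\nu\int\chi$. This proves the formula.
\end{proof}

\section{Tightness}\label{sec4}

Assumption \ref{ass2} is in force from now on. Let $\mu_0$ be the image of Lebesgue measure under $s_0'$, so that $\mu^n_0\to\mu_0$.

We first construct the infinite system. Set
\[
v(x)=\mu_0(-\iy,x],\qquad w(x)=\int e^{-|x-y|}\mu_0(dy),\qquad U_0(x)=\int(x-y)_+\mu_0(dy),
\]
and define $v^n$, $w^n$, $U^n_0$ in the same way from $\mu^n_0$. By Assumption \ref{ass2}, $w^n\to w$ and $U^n_0\to U_0$ pointwise, and $v^n\to v$ at continuity points. Also, $U_0(x)=\max_q(xq-s_0(q))$, and the maximum is attained at $q=v(x)$. Let $s^{n,N}$ be the partial sum process of the system formed by the first $N$ particles.

\begin{lemma}\label{lem:inf}
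Consider the infinite case.

\noindent(a) $\liminf_{x\to\iy}(1+w(x))/v(x)=0$. The same holds for $v^n$ and $w^n$, for each $n$.

\noindent(b) As $N\to\iy$, $s^{n,N}$ converges a.s., locally uniformly, to a process $s^n$ whose slopes solve \eqref{sde}. There is a constant $C_T$, independent of $n$, such that
\begin{equation}\label{mean}
\E s^n(t,q)\ge xq-U^n_0(x)-C_T(1+w^n(x)),\qquad t\le T,\ q\ge0,\ x\in\R .
\end{equation}
Moreover, if $N=nv^n(x)$ and $0<Q\le v^n(x)$, then
\begin{equation}\label{trunc}
\E\sup_{t\le T,\,q\le Q}|s^{n,N}-s^n|\le C_TQ\,\frac{1+w^n(x)}{v^n(x)} .
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $H(x)=\int_{-\iy}^xw$. For $0<\eps\le1$, we have $\int_{-\iy}^ze^{-|u|}du\le2\min(1,e^{\eps z})$. The growth assumption thus gives $H(x)\le C_\eps e^{\eps x}$ for $x\ge0$. Hence $\liminf w/H=0$. Since $H\le2v+w$ and $v(x)\to\iy$, the claim follows.

(b) Consider the first $N'$ particles, with initial positions $y_i$. By Lemma \ref{lem:comp}, $s^{n,N'}$ is at least the corresponding process with zero drifts, minus $Gt$. By Lemma \ref{lem:prop}(d), the mean of the latter process can only decrease if all volatilities are raised to $\bar\sig$. The particles are then ranked independent Brownian motions $X_i$. The sum of the lowest $k$ of them is at least $kx-\sum_i(x-X_i)_+$. For a standard Brownian motion $W$ and $t\le T$,
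\[
0\le\E(z+\bar\sig W_t)_+-z_+\le C_Te^{-|z|}.
\]
Taking $z=x-y_i$ proves \eqref{mean} for $s^{n,N'}$, on $q\le N'/n$.

Now let $N\le N'$. On $\{0,\dots,N\}$, the two processes $s^{n,N}$ and $s^{n,N'}$ are solutions with the same input and initial value. They agree at $0$. At rank $N$ they differ by the nondecreasing process $k(t)=L^{n,N'}_N(t)/(2n)$. Lemma \ref{lem:comp} gives
\[
0\le s^{n,N}(t,q)-s^{n,N'}(t,q)\le\frac q{N/n}\,k(T),\qquad t\le T,\ q\le N/n .
\]
If $N=nv^n(x)$, then $s^n(0,N/n)=xN/n-U^n_0(x)$. So \eqref{micro} and \eqref{mean} give $\E k(T)\le C_T(1+w^n(x))$, after enlarging $C_T$.

By (a), the decreasing sequence $s^{n,N}$ is therefore a.s.\ Cauchy, locally uniformly. A uniform limit of solutions is a solution. Both estimates pass to the limit $N'\to\iy$.
\end{proof}

Below, $o(1)$ denotes a random error that tends to zero in probability, uniformly on the compact sets under consideration. By Doob's inequality, applied in both variables,
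\begin{equation}\label{noise}
\E\max_{k\le Qn}\sup_{t\le T}|n^{-2}M_k(n^2t)|^2\le16\bar\sig^2QT/n .
\end{equation}
Hence \eqref{micro} gives
\begin{equation}\label{upper}
s^n(t,k/n)-s^n(t',k/n)\le\Gamma^n_k(t-t')+o(1),\qquad t'\le t .
\end{equation}
Equality holds at $k=0$, and at the last rank of a finite system.

Next we define the barriers. Let $J_n\subset\{0,\dots,Qn\}$ be intervals of ranks whose length is of order $n$, and let $r$ be such that $\la_k=r+\Gamma^n_k$ is bounded away from $0$ on $J_n$. Set
\begin{equation}\label{barrier}
z^n(t,k/n)=n^{-2}\big[\Sigma^{J_n}(n^2t)+\ch_{J_n}M(n^2t)\big]_k-rt .
\end{equation}
In microscopic units, $z^n$ is a solution with input $\Gamma_kt+M_k$, the same as for $s^n$. Since $n^2T\le|J_n|^{7/3}$ for large $n$, Lemma \ref{lem:conc} and \eqref{noise} give
\begin{equation}\label{barrier2}
z^n(t,q)=\psi^n(q)-rt+o(1),\qquad\text{where }\psi^n(k/n)=n^{-2}f^{J_n}_k .
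\end{equation}

\begin{lemma}\label{lem:tight}
The sequence $(s^n)$ is tight in $C(\R_+\times I)$. Every limit point is convex in $q$ and extends continuously to $\R_+\times\bar I$.
\end{lemma}

\begin{proof}
First consider a finite system of $N$ particles, where $N\le Qn$ is of order $n$. Take $J_n=\{0,\dots,N\}$ and $r>2G$. By \eqref{moment}, $-\bar\sig^2Q^2/r\le\psi^n\le0$.

Fix $(t',q)$, and let $\Lambda$ be an affine function that supports $s^n(t',\cdot)$ at $q$. By \eqref{barrier2} and the equality cases of \eqref{upper}, we have $z^n+\Lambda+rt'\le s^n+o(1)$ at time $t'$, and also at both endpoints for $t\ge t'$. The error does not depend on $(t',q)$. Lemma \ref{lem:comp} and \eqref{upper} now yield, for $t'\le t\le T$ and all $q$,
\[
-\bar\sig^2Q^2/r-r(t-t')-o(1)\le s^n(t,q)-s^n(t',q)\le G(t-t')+o(1).
\]
Since $r$ can be arbitrarily large, $s^n$ is asymptotically equicontinuous in $t$, in probability, uniformly in $q$. By \eqref{trunc} and Lemma \ref{lem:inf}(a), the same is true in the infinite case, uniformly for $q$ in bounded sets.

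The initial values are locally bounded on $\bar I$, so the suprema of $|s^n|$ over compact subsets of $\R_+\times\bar I$ are tight. Convexity then bounds the Lipschitz constants in $q$ on compact subsets of $I$. This proves tightness.

For a limit point $s$, each $s(t,\cdot)$ is convex and is bounded near the finite endpoints of $I$, so it has limits there. The modulus of continuity in $t$ is uniform up to these endpoints. Hence the extension is jointly continuous.
\end{proof}

\section{Particle system asymptotics}\label{sec5}

\begin{lemma}\label{lem:limit}
Under Assumptions \ref{ass1} and \ref{ass2}, every limit point $s$ of $(s^n)$ is a.s.\ a solution to \eqref{FBP} with initial data $s_0$.
\end{lemma}

\begin{proof}
We use Skorokhod's representation along the subsequence. We may thus assume that $s^n\to s$ a.s., and that the errors in \eqref{upper} and \eqref{barrier2} tend to zero a.s.\ for all rational intervals, pressures and time horizons. Clearly $s(0,\cdot)=s_0$.

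\emph{Condition (ii).} Apply \eqref{upper} along a sequence $k_n$ with $k_n/n\to q$ and $\Gamma^n_{k_n}\to\gam(q)$.

\emph{Condition (iii).} Let $a$, $b$ and $r$ be rational. By Proposition \ref{prop:profile} and \eqref{barrier2}, $z^n\to\psi-rt$ uniformly, where $\psi$ vanishes at $a$ and $b$. By Lemma \ref{lem:prop}(a), the sum of $s^n-z^n$ and any affine function of $q$ attains its extrema on the parabolic boundary. This property is preserved by uniform limits. It extends to all $a$, $b$ and $r$, because $\gam$ is lower semicontinuous and $\ell$ is continuous in $r$.

\emph{Boundary values.} We treat $e=0$. The endpoint $e=1$ of the finite case is handled in the same way, since only \eqref{upper} and its equality case are used.

Choose $k_n$ with $k_n/n\to0$ and $\Gamma^n_{k_n}\to\gam(0)$. By \eqref{upper}, $\limsup_ns^n(t,k_n/n)\le\gam(0)t$. For $0<q<q_1$ in $I$, convexity then gives
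\[
s(t,q)\le(1-q/q_1)\gam(0)t+(q/q_1)s(t,q_1).
\]
Letting $q\to0$, we get $s(t,0)\le\gam(0)t$.

For the reverse inequality, fix $T$, $\eps>0$ and a rational $r>-\gam(0)$. By lower semicontinuity, $r>-\min_{[0,h]}\gam$ for some rational $h\in I$. Let $z^n$ be the barrier on $[0,h]$, with limit $\psi-rt$ and $\psi(0)=0$. We claim that, for a sufficiently large random $A$ and all large $n$,
\[
z^n-Aq-\eps\le s^n
\]
on the parabolic boundary. At $q=0$ this holds because $-r<\gam(0)\le0$. At $t=0$ it holds because $s_0-\psi$ is continuous and vanishes at $0$. At the right endpoint it holds because $s^n$ and $z^n$ are bounded there. By Lemma \ref{lem:comp}, $s\ge\psi-rt-Aq-\eps$ on $[0,T]\times(0,h)$. Let $q\to0$, then $\eps\to0$, and finally $r\downarrow-\gam(0)$.

\emph{Growth.} Consider the infinite case. By \eqref{micro} and \eqref{noise}, the variables $s^n(t,q)$ are bounded above by a uniformly integrable sequence. Fatou's lemma and \eqref{mean} give
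\begin{equation}\label{mean2}
\E s(t,q)\ge xq-U_0(x)-C_T(1+w(x)),\qquad t\le T .
\end{equation}
Take $q=v(x)$, so that $xq-U_0(x)=s_0(q)$. The variable $s_0(q)+GT-s(T,q)$ is nonnegative by (ii), and its mean is at most $GT+C_T(1+w(x))$. Lemma \ref{lem:inf}(a) and Fatou's lemma now give the growth condition in (i), a.s.\ for all integers $T$. By (ii), it then holds for all $T$.
\end{proof}

\section{PDE uniqueness}\label{sec6}

Because $\ell$ is only measurable in $q$, we double only the time variable.

\begin{theorem}\label{th:uniq}
Problem \eqref{FBP} has at most one solution with given initial data.
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $u$ and $v$ be continuous on $[0,T]\times[0,Q]$, where $Q\in\bar I$, and suppose that both satisfy (ii) and (iii). We show that if $u\le v$ on the parabolic boundary, then $u\le v$ everywhere.

Suppose not. For small $\eta>0$, and then small $\eps>0$, the function
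\[
u(t,q)-v(t',q)-\frac{(t-t')^2}{2\eps}-\eta t
\]
attains its maximum at a point $(t_0,t_0',q_0)$ with $t_0,t_0'>0$ and $0<q_0<Q$. Put $d=(t_0-t_0')/\eps$, and define
\begin{align*}
h_1(t)&=(d+\eta)(t-t_0)+(1+\eps^{-1})(t-t_0)^2,\\
h_2(t')&=d\,(t'-t_0')-(1+\eps^{-1})(t'-t_0')^2 .
\end{align*}
Expanding the square shows that, for all $t$, $t'$ and $q$,
\[
[u(t,q)-h_1(t)]-[v(t',q)-h_2(t')]\le u(t_0,q_0)-v(t_0',q_0)-(t-t_0)^2-(t'-t_0')^2 .
\]
Set $\bar u(q)=\max_t[u(t,q)-h_1(t)]$ and $\underline v(q)=\min_{t'}[v(t',q)-h_2(t')]$. Then $\bar u-\underline v$ has a maximum at $q_0$. At $q=q_0$, the only optimal times are $t_0$ and $t_0'$. Hence, for $q$ near $q_0$, all optimal times are near $t_0$ and $t_0'$, respectively.

Comparing $t_0$ with slightly earlier times and using (ii), we get $d+\eta\le\gam(q_0)$. Choose $r_1$ and $r_2$ with
\[
-d-\eta<r_1<r_2<-d .
\]
By lower semicontinuity, both are admissible in (iii) on intervals close to $q_0$. Let $\psi_i''=\ell(\cdot,r_i)$.

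We claim that $\bar u-\psi_1$ is convex near $q_0$. Choose $\tau\in(0,t_0)$ such that $h_1(t)+r_1t$ is increasing on $[t_0-\tau,t_0+\tau]$. Let $[a,b]$ be so close to $q_0$ that, for $q\in[a,b]$, all optimal times lie in $(t_0-\tau,t_0+\tau)$. Let $(t^*,q^*)$ maximize $u-\psi_1-h_1$ over $[0,T]\times[a,b]$.

By (iii), there is a point on the parabolic boundary of $[t_0-\tau,t^*]\times[a,b]$ at which $u-\psi_1+r_1t$ is at least as large as at $(t^*,q^*)$. Since $h_1+r_1t$ is increasing, this point also maximizes $u-\psi_1-h_1$. Its time coordinate cannot be $t_0-\tau$, so it has $q\in\{a,b\}$. Thus $\bar u-\psi_1$ attains its maximum over $[a,b]$ at an endpoint. The same is true after an affine function is added to $\psi_1$. This proves the claim.

In the same way, $\underline v-\psi_2$ is concave near $q_0$, because $h_2(t')+r_2t'$ is decreasing near $t_0'$. By Theorem \ref{th0}(b), $\ell(\cdot,r_1)>\ell(\cdot,r_2)$ a.e. Therefore
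\[
\bar u-\underline v=(\bar u-\psi_1)-(\underline v-\psi_2)+(\psi_1-\psi_2)
\]
is strictly convex near $q_0$. This contradicts the maximum at $q_0$.

\emph{Step 2.} Let $u$ and $v$ be two solutions. In the finite case, apply Step 1 with $Q=1$. In the infinite case, fix $T$ and $\eps>0$. By (ii), for $t\le T$,
\[
u(t,Q)-v(t,Q)\le s_0(Q)-v(T,Q)+2GT .
\]
By (i), the right side is at most $\eps Q$ for arbitrarily large values of $Q$. The function $v+\eps q$ satisfies (ii) and (iii), so Step 1 gives $u\le v+\eps q$. Let $\eps\to0$ and exchange the roles of $u$ and $v$.
\end{proof}

\section{Proof of main results}\label{sec7}

\begin{proof}[Proof of Theorem \ref{th1}]
Lemmas \ref{lem:tight} and \ref{lem:limit} and Theorem \ref{th:uniq} give part (a), together with the convergence $s^n\to s$ in probability.

For the measures, pass to a subsequence along which this convergence holds a.s., and let $t_n\to t$. By convexity, $\pl_qs^n(t_n,q)\to\pl_qs(t,q)$ for a.e.\ $q$. In the finite case, bounded convergence gives $\mu^n_{t_n}\to\mu_t$.

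In the infinite case, the growth assumption implies $s_0(q)/q\to\iy$. By (i), (ii) and convexity, it follows that
\begin{equation}\label{coercive}
\inf_{t\le T}\pl_qs(t,q)\to\iy\qquad\text{as }q\to\iy .
\end{equation}
So for a test function that vanishes near $+\iy$, only a bounded range of $q$ contributes, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The idea is to compare the lowest particles with a finite Atlas model. Fix $0<t_0<T$ and $0<h<\del\wedge\frac12$. Let $N$ minimize $(\Gamma_k-\del/2)/k$ over $1\le k\le hn$. Then
\begin{equation}\label{choice}
\Gamma_k-\frac kN\Gamma_N\ge\frac\del2\Big(1-\frac kN\Big),\qquad1\le k\le N .
\end{equation}
Also $\del/(2N)\le G/\lfloor hn\rfloor$. Hence $N\ge chn$ for large $n$, where $c=\del/(4G)$.

On $J=\{0,\dots,N\}$, let $\tilde S_k=S_k-\frac kNS_N$. By \eqref{micro}, this is a solution with zero boundary values and input
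\[
\Big(\Gamma_k-\frac kN\Gamma_N\Big)t+\tilde M_k(t)+\frac kNK_N(t).
\]
Let $\Theta(t)=\Phi_{0,t}(0;\la)$, where $\la_k=\frac\del4(1-k/N)$. By \eqref{choice}, for any $t_*>0$ the path
\[
\Theta_k(t)-\frac\del4\Big(1-\frac kN\Big)(t_*-t),\qquad t\le t_*,
\]
is a subsolution for the input of $\tilde S$, with nonpositive boundary values. By convexity,
\begin{align*}
\tilde S_k(0)&\ge-\Big(1-\frac kN\Big)\,n\sum_{j\le N}\big(Y^n_N(0)-Y^n_j(0)\big)\\
&\ge-\Big(1-\frac kN\Big)\,n^2\big(s_0(2h)-2s_0(h)+o(1)\big).
\end{align*}
Take $h$ so small that $s_0(2h)-2s_0(h)<\del t_0/4$. For large $n$, Lemma \ref{lem:comp} then gives $\tilde S(t_*)\ge\Theta(t_*)$ for all $t_*\ge n^2t_0$.

The ratio $s^n(t,q)/q$ is nondecreasing in $q$ and equals $Y^n_1(t)$ for $q\le1/n$. Hence, for $t\ge t_0$,
\begin{equation}\label{edge}
0\le\frac{s^n(t,ch)}{ch}-Y^n_1(t)\le-\frac1n\tilde S_1(n^2t)\le-\frac1n\Theta_1(n^2t).
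\end{equation}

We now bound $\E\sup_{t\le n^2T}(-\Theta_1(t))$. By Lemmas \ref{lem:prop}(d) and \ref{lem:comp}, we may replace all volatilities by $\bar\sig$, and then replace $\Theta$ by the stationary solution. By \eqref{green} and the product law, $-\Theta_1(t)$ becomes a sum of $N-1$ independent exponentials of mean $2\bar\sig^2/\del$. An exponential moment bound shows that its maximum over the integer times up to $n^2T+1$ has mean at most $C(N+\log(n^2T+2))$. By \eqref{interp}, the remaining times add $O(\sqrt{\log n})$. Therefore
\begin{equation}\label{edge2}
\limsup_n\E\sup_{t_0\le t\le T}\Big|\frac{s^n(t,ch)}{ch}-Y^n_1(t)\Big|\le Ch ,
\end{equation}
where $C$ does not depend on $h$.

For $0<q<ch$, the ratio $s^n(t,q)/q$ lies between $Y^n_1(t)$ and $s^n(t,ch)/(ch)$. By Theorem \ref{th1} and Fatou's lemma,
\[
0\le\frac{s(t,ch)}{ch}-\frac{s(t,q)}q\le Ch,\qquad t_0\le t\le T .
\]
Here $\gam(0)=0$, so $s(t,0)=0$, and $s(t,q)/q\to\pl_qs(t,0+)=b_t$ as $q\to0$. The last display shows that this convergence is uniform on $[t_0,T]$. Thus $b$ is finite and continuous there, and \eqref{edge2} gives the convergence of $Y^n_1$.

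Finally, suppose that $Y^n_1(0)\to b_0>-\iy$. Put $\zeta=Y^n_N(0)-Y^n_1(0)$, and use the subsolution $\Theta_k-n\zeta k$, which lies below $\tilde S$ at time $0$. This gives \eqref{edge} for all $t\ge0$, with $\zeta$ added on the right. Moreover,
\[
\limsup_n\zeta\le\frac{s_0(2h)-s_0(h)}h-b_0,
\]
and the right side tends to $0$ with $h$. The rest of the argument is unchanged, with $t_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By \eqref{generic}, Assumption \ref{ass1}(a) holds with $\nu_q=\nu$. For every $\eps>0$, the ranks with $\Gamma_k<\gam_\nu+\eps$ have positive lower density in every macroscopic interval. So Assumption \ref{ass1}(b) holds, with $\gam=\gam_\nu$ on $(0,\iy)$ and $\gam(0)=\inf_{k\ge0}\Gamma_k$.

Put $\tilde s=s-\gam(0)t$ and $\rho(r)=1/\ell(\nu,r-\gam_\nu)$ for $r>0$. Then $\tilde s(t,0)=0$ and $\Pi(\rho(r))=r$. The functions $U$ and $\tilde s$ are Legendre conjugates:
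\[
U(t,x)=\max_{q\ge0}\,[xq-\tilde s(t,q)],\qquad\tilde s(t,q)=\sup_x\,[xq-U(t,x)] .
\]
By \eqref{coercive}, $U$ is continuous. By (ii), $U+\kappa t$ is nondecreasing in $t$.

Let $\varphi$ be a smooth function that touches $U$ at $(t_0,x_0)$, where $t_0>0$. Derivatives of $\varphi$ are evaluated at this point, and $q_0=\varphi_x$. For $r>0$, define
\[
V(t,x)=U(t_0,x_0)+q_0(x-x_0)+\tfrac12\rho(r)(x-x_0)^2+(r-\kappa)(t-t_0).
\]
Its conjugate in $x$ is
\[
V^*(t,q)=\frac{(q-q_0)^2}{2\rho(r)}+x_0q-U(t_0,x_0)-(r-\kappa)(t-t_0).
\]
Thus $V^*+\gam(0)t$ is a state of constant pressure $r-\gam_\nu$. If $q_0>0$, condition (iii) shows that $\tilde s-V^*$ cannot have a strict extremum at $(t_0,q_0)$ relative to a backward neighborhood, that is, a neighborhood intersected with $\{t\le t_0\}$.

\emph{Subsolution.} Suppose that $\varphi$ touches from above, that $U(t_0,x_0)>0$, and that $\varphi_t+\kappa>\Pi(\varphi_{xx})$. Choose $r$ strictly between these two numbers. Then $r>0$ and $\rho(r)>\varphi_{xx}$. So $V>U$ in a backward neighborhood of $(t_0,x_0)$, except at that point.

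The convex function $U(t_0,\cdot)$ has derivative $q_0$ at $x_0$. It is positive at $x_0$ and tends to $0$ at $-\iy$, so $q_0>0$. For $(t,q)$ in a backward neighborhood of $(t_0,q_0)$, put $x=x_0+(q-q_0)/\rho(r)$. Then
\[
\tilde s(t,q)\ge xq-U(t,x)\ge xq-V(t,x)=V^*(t,q),
\]
and $\tilde s=V^*$ exactly at $(t_0,q_0)$. This contradicts (iii).

\emph{Supersolution.} Clearly $U\ge0$. Suppose that $\varphi$ touches from below and that $\varphi_t+\kappa<\Pi(\varphi_{xx})$. Since $U+\kappa t$ is nondecreasing, $\varphi_t+\kappa\ge0$. Choose $r$ strictly between the two numbers. Then $r>0$ and $\rho(r)<\varphi_{xx}$. So $V<U$ in a backward neighborhood of $(t_0,x_0)$, except at that point.

Since $U(t_0,\cdot)$ is nondecreasing, this forces $q_0>0$. It also shows that $x_0$ is the only maximizer of the concave function $xq_0-U(t_0,x)$. For $(t,q)$ in a small backward neighborhood of $(t_0,q_0)$, the supremum defining $\tilde s(t,q)$ is therefore attained at a point $x$ near $x_0$. Hence
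\[
\tilde s(t,q)=xq-U(t,x)\le xq-V(t,x)\le V^*(t,q),
\]
and $\tilde s=V^*$ exactly at $(t_0,q_0)$. This again contradicts (iii).

\emph{Uniqueness.} Since $s$ is deterministic and $\tilde s\ge s$, \eqref{mean2} gives
\[
0\le U(t,x)\le U_0(x)+C_T(1+w(x))=O(e^{|x|}),\qquad t\le T .
\]
The function $\Pi$ is nondecreasing, with Lipschitz constant at most $\bar\sig^2/2$. So a supersolution of \eqref{OBS} remains one when $\eps e^{2\bar\sig^2t}\cosh(2x)$ is added to it. For two solutions in the stated class, this reduces comparison to a bounded rectangle. Wherever the first solution exceeds the perturbed second one, it is positive, and is thus a subsolution of $\pl_tU-\Pi(\pl_{xx}U)+\kappa=0$. The standard comparison principle \cite[Theorem 8.2]{CIL} applies. Letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
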